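\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[left=30mm, right=30mm, top=20mm, bottom=20mm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{rkintro}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
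\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}

\title{Moufang twin trees and their commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all commutation relations of Moufang twin trees whose root groups are abelian and irreducible under the torus. This gives a classification of the locally finite Moufang twin trees with elementary abelian root groups, and in particular it solves the classification problem for Moufang twin trees of prime order. Apart from the classical one, the trivalent Moufang twin trees are parametrized by a point of $\PP^1(\FF_2(t))$ and a non-zero infinite matrix over $\FF_2$. The proof rests on a nilpotency theorem which holds for RGD-systems of every type.
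\end{abstract}

\maketitle

\section{Introduction}

Groups of Kac--Moody type are described by the RGD-systems of Tits \cite{Ti92}. The axioms say where the commutator of two root groups has to lie, but they do not say what it is. For two roots whose reflections generate a finite group, the possible commutators are given by the classification of Moufang polygons \cite{TW02}. Bischof \cite{Bi24a} asks whether all commutation relations can be determined. He shows that over $\FF_2$ every faithful and Weyl-invariant commutator blueprint comes from an RGD-system, which leaves the task of finding the blueprints.

The first open case is that of the infinite dihedral group, where RGD-systems correspond to \emph{Moufang twin trees} \cite{RT94}. Their classification was discussed by Tits in \cite{Ti89}, and in \cite{Ti96} he found uncountably many of valency $3$. Gr\"uninger, Horn and M\"uhlherr \cite{GHM16} record that it is not known whether Moufang twin trees are wild or admit a structure theory. They single out the locally finite ones, which provide lattices in products of two trees, many of them simple \cite{CR16}. They also take a major step towards classifying those of prime order, but leave this problem open.

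In this paper we solve it, together with the corresponding problem over all finite fields. The answer is easiest to state over $\FF_2$. Isomorphisms of twin trees are always required to preserve signs and types, and $\NN$ contains $0$.

\begin{thmintro}\label{thm:A}
The isomorphism classes of trivalent Moufang twin trees, other than the twin tree of $\SL_2(\FF_2[t,t^{-1}])$, are in bijection with
\[ \PP^1(\FF_2(t)) \times \left( \FF_2^{\NN\times\NN} \setminus \{0\} \right). \]
\end{thmintro}

The commutation relations attached to a pair of parameters are written out in Example \ref{ex:trivalent}.

For the general statement, let $(G,(U_\alpha)_{\alpha\in\Phi})$ be an RGD-system of type $\tilde A_1$ with torus $H$, where $\Phi=\{+,-\}\times\ZZ$. All commutation relations take place, up to conjugation, in the \emph{horocyclic group} $X$ generated by the groups $X_n:=U_{(+,n)}$. The \emph{frame} of the system consists of its two Levi subgroups of rank one, glued along $H$. The frame determines the groups $X_n$ and an action on them of a group $\Lambda=H\langle\sigma\rangle$ with $\sigma X_n=X_{n+2}$.

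Suppose that the $X_n$ are abelian, and consider the $\Lambda$-module $E=\bigoplus_n X_n$. A \emph{line} is a non-zero submodule $Z$ of $E$ which is maximal subject to the following condition: the last non-zero entries of its elements all occur in positions of the same parity. We denote by $[a,b]$ the shortest interval with $b\in\{0,1\}$ that supports a non-zero element of $Z$.

\begin{thmintro}\label{thm:B}
Let $\F$ be a frame in which $X_0$ and $X_1$ are abelian and irreducible under $H$. Exactly one RGD-system with frame $\F$ has an abelian horocyclic group. The other RGD-systems with frame $\F$ correspond bijectively to the pairs $(Z,\mu)$, where $Z$ is a line and $\mu=(\mu_{rs})_{r,s\in\NN}$ is a non-zero matrix of $H$-equivariant biadditive maps
\[ \mu_{rs}\colon X_{b+1+2r}\times X_{a-1-2s}\to X_b. \]
The isomorphism classes of these systems are the orbits of $\Aut(\F)$.
\end{thmintro}

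The line $Z$ is the centre of $X$. There are either exactly two lines, or the lines are the points of a projective line over a skew field (Proposition \ref{prop:lines}). The entries of $\mu$ can be chosen independently of each other: no Jacobi identity remains to be checked.

\begin{rkintro}
Theorem \ref{thm:B} needs no finiteness assumption. A proper Moufang set with abelian root groups is special \cite{Se09}, and its root groups are then irreducible under the Hua subgroup unless they have exponent $2$ \cite{SW08}. So the theorem applies whenever both Moufang sets are proper with abelian root groups of exponent different from $2$. It also applies to projective lines over perfect fields of characteristic $2$, and to root groups of prime order.
\end{rkintro}

In the locally finite case we can list the frames as well.

\begin{thmintro}\label{thm:C}
The frames of the locally finite Moufang twin trees with elementary abelian root groups are precisely the following.
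\begin{enumerate}[label=(\roman*)]
\item The \emph{Cartan frames}. They are given by two finite fields $K_0,K_1$ and two arbitrary homomorphisms $c_0\colon K_0^\times\to K_1^\times$ and $c_1\colon K_1^\times\to K_0^\times$.
\item The \emph{Mersenne frames}. Here at least one of the two Moufang sets is the affine line over $\FF_{2^k}$, where $2^k-1\geq 7$ is prime.
\item A single \emph{quaternion frame}. Its torus is $Q_8$, both Levi subgroups are $M_{10}$, and it belongs to exactly one twin tree, of valency $10$.
\end{enumerate}
Theorem \ref{thm:B} applies to each of them.
\end{thmintro}

These frames are constructed in Section \ref{sec:frames}. Together, Theorems \ref{thm:B} and \ref{thm:C} classify the locally finite Moufang twin trees with elementary abelian root groups. This class contains all Moufang twin trees of valency $p+1$ with $p$ prime.

Our last main result concerns arbitrary types and non-abelian root groups. We write $\len(U_\alpha)$ for the maximal length of a chain of $H$-invariant subgroups of $U_\alpha$. An element $w\in W$ is \emph{straight} if $\ell(w^k)=k\,\ell(w)$ for all $k\in\NN$. As usual, $U_w$ is generated by the root groups of the positive roots not containing $w$.

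\begin{thmintro}\label{thm:D}
Consider an RGD-system of arbitrary type $(W,S)$ whose root groups are nilpotent and of finite length. Let $s_1\cdots s_\ell$ be a reduced expression of a straight element $w$. Then the groups $U_{w^k}$, $k\in\NN$, are nilpotent of class at most
\[ \len(U_{\alpha_{s_1}})+\dots+\len(U_{\alpha_{s_\ell}}). \]
In type $\tilde A_1$ the horocyclic group is nilpotent of class at most $\len(X_0)+\len(X_1)$.
\end{thmintro}

\begin{rkintro}
The finite Moufang sets of Lie type have root groups of length at most $3$. So if both Moufang sets of a locally finite Moufang twin tree are of Lie type, its horocyclic group has class at most $6$. We do not obtain a list of the twin trees with unitary, Suzuki or Ree root groups, nor of those with root groups of composite order coming from sharply $2$-transitive groups. The assumption of finite length cannot be dropped (Remark \ref{rem:mclain}).
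\end{rkintro}

\subsection*{Earlier work}

We indicate how the known results relate to ours.

\begin{enumerate}[label=(\alph*)]
\item The reduction of a Moufang twin tree to rank one data and a horocyclic group is due to Tits \cite{Ti89}. It was worked out for abelian horocyclic groups by R\'emy and Ronan \cite{RR06}; see also \cite{AR09}. Over $\FF_2$ the existence statement is a special case of \cite[Theorem A]{Bi24a}. We include a proof of the version that we need (Proposition \ref{prop:tits}).

\item In Tits' trivalent examples \cite{Ti96}, for which proofs were given in \cite{Bi24b}, every second root group is central in $X$. In Theorem \ref{thm:A} they lie over the points $0$ and $\infty$ of the projective line. Examples of a different kind were announced in \cite{GHM16}, and one was constructed in \cite{Bi24b}.

\item The main result of \cite{GHM16} says that $X$ has class at most $2$ if the root groups have the same prime order. Parr \cite{Pa21} extended this to a setting which includes fields of characteristic different from $2$. These are cases of Theorem \ref{thm:D} in which both lengths equal $1$. We borrow from \cite{GHM16} the notion of a $\ZZ$-system and the study of shift-invariant subgroups through their shortest elements.

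\item For root groups of a fixed prime order, the bound in Theorem \ref{thm:D} is $\ell(w)$. It was noted in \cite{Bi24a} that this bound follows from the nilpotency theorem of Gl\"ockner and Willis \cite{GW21} for contraction groups, provided that property (FPRS) of \cite{CR09} holds. That property fails in general \cite{Bi24a}, and our proof uses no topology. It shares with \cite{GW21} the idea of reducing to an abelian group acting on a module. Without a restriction to the powers of one element there is no bound in rank at least $3$, by \cite{Bi24a, Bi24b}.
\end{enumerate}

\subsection*{Consequences}

The classification shows exactly when a locally finite twin tree is determined by its frame. For a Cartan frame let $K_n$ and $c_n$ depend only on the parity of $n$. Define characters $\chi_n\colon K_0^\times\times K_1^\times\to K_n^\times$ by
\begin{equation}\label{eq:chi}
\chi_0(x,y)=x^2c_1(y),\qquad \chi_1(x,y)=c_0(x)y^2,\qquad \chi_{n-1}\chi_{n+1}=c_n\circ\chi_n .
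\end{equation}

\begin{corintro}\label{cor:E}
Each frame in Theorem \ref{thm:C} belongs either to exactly one Moufang twin tree or to $2^{\aleph_0}$ pairwise non-isomorphic ones. For a Cartan frame the second case occurs if and only if $K_0$ and $K_1$ have the same characteristic $p$ and
\[ \chi_k=\chi_i^{p^e}\chi_j^{p^f} \]
for some $e,f\in\NN$ and some $i\equiv j\not\equiv k \pmod 2$, as characters with values in $\overline{\FF}_p^\times$.
\end{corintro}

For instance, the twin tree of $\SL_2(\FF_q[t,t^{-1}])$ is determined by its frame if and only if $q$ is odd and $q>3$ (Example \ref{ex:affine}).

\subsection*{Overview}

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:zsys} we show that an RGD-system of type $\tilde A_1$ is the same as a frame together with a $\ZZ$-system on it. Section \ref{sec:nil} contains the proof of Theorem \ref{thm:D}. The group generated by $n$ consecutive root groups has length linear in $n$, and we show that a failure of nilpotency forces faster growth. In Section \ref{sec:class} we prove Theorem \ref{thm:B}. The key point is that the root groups which support a shortest central element commute with each other; this makes the group law linear up to a biadditive term, even in characteristic $2$. The finite frames are determined in Section \ref{sec:frames}.

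\section{Preliminaries}\label{sec:prelim}

\subsection*{Root group data}

Let $(W,S)$ be a Coxeter system with set of roots $\Phi$ and simple roots $\alpha_s$. Let $G$ be a group with subgroups $(U_\alpha)_{\alpha\in\Phi}$. Put $H:=\bigcap_\alpha N_G(U_\alpha)$ and $U_\pm:=\langle U_\alpha\mid\alpha\in\Phi_\pm\rangle$. These data form an \emph{RGD-system} with \emph{torus} $H$ if the following hold.
\begin{enumerate}[label=(RGD\arabic*), leftmargin=*]\setcounter{enumi}{-1}
\item No $U_\alpha$ is trivial.
\item $[U_\alpha,U_\beta]\leq\langle U_\gamma\mid\gamma\in(\alpha,\beta)\rangle$ whenever $\{\alpha,\beta\}$ is prenilpotent and $\alpha\neq\beta$.
\item For $s\in S$ and $1\neq u\in U_{\alpha_s}$, some element $m(u)\in U_{-\alpha_s}uU_{-\alpha_s}$ conjugates each $U_\beta$ onto $U_{s\beta}$.
\item $U_{-\alpha_s}\not\leq U_+$ for $s\in S$.
\item $G$ is generated by $H$ and the $U_\alpha$.
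\end{enumerate}
An isomorphism of RGD-systems is a group isomorphism which maps $U_\alpha$ onto $U'_\alpha$ for every $\alpha$. The system is \emph{reduced} if $G$ is generated by its root groups and has trivial centre.

We use the following facts from \cite[Sections 8.6--8.8]{AB08}. The groups $B_\pm:=HU_\pm$ give Bruhat decompositions $G=\bigsqcup_{w\in W}B_\pm wB_\pm$, and $B_+\cap B_-=H$. If a minimal gallery crosses the roots $\beta_1,\dots,\beta_k$ in this order, then multiplication is a bijection from $U_{\beta_1}\times\dots\times U_{\beta_k}$ onto a subgroup of $G$.

\subsection*{Twin trees}

In type $\tilde A_1$ we have $\Phi=\{+,-\}\times\ZZ$. The two generators of $W$ act by $s_i(\epsilon,n)=(-\epsilon,2i-n)$ for $i\in\{0,1\}$. The simple roots are $\alpha_0=(+,0)$ and $\alpha_1=(-,1)$. The positive roots are the $(+,n)$ with $n\leq0$ and the $(-,n)$ with $n\geq1$. Two roots form a prenilpotent pair if and only if they have the same sign, and the interval between them is the obvious one.

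The root groups of a Moufang twin tree generate a reduced RGD-system of type $\tilde A_1$. This gives a bijection between the isomorphism classes of Moufang twin trees and those of reduced RGD-systems of type $\tilde A_1$; see \cite[Chapter 8]{AB08} and \cite[Section 2]{GHM16}. The valencies of the tree are $|U_{\alpha_0}|+1$ and $|U_{\alpha_1}|+1$. From now on we work only with RGD-systems.

\subsection*{Rank one}

Let $(L,X,Y)$ be an RGD-system of rank one with root groups $X,Y$ and torus $H$. The axioms are symmetric in $X$ and $Y$. For $m=m(u)$ we have $L=HX\sqcup XmHX$. The group $L$ is $2$-transitive on $\Omega:=L/HX$, and $X$ acts regularly on the complement of the point $HX$. The points of $\Omega$ correspond to the conjugates of $X$. The torus is the stabilizer of the two points corresponding to $X$ and $Y$, and the elements of $Hm$ are the ones which interchange these points. We put $L^\dagger:=\langle X,Y\rangle$. The kernel of the action of $L^\dagger$ on $\Omega$ is normal and lies in $H$, so it is central in $L^\dagger$.

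\subsection*{Groups with operators}

If $H$ acts on a group $A$, we denote by $\len A$ the supremum of the lengths of chains of $H$-invariant subgroups of $A$. Length is additive in $H$-equivariant extensions. A nilpotent group $A$ has class at most $\len A$. We often use the following observation: if $\len A$ is finite, then every increasing sequence of $H$-invariant subgroups with union $A$ reaches $A$.

We write $[x,y]=x^{-1}y^{-1}xy$. The lower central and derived series are denoted by $\gamma_k(A)$ and $A^{(k)}$, where $\gamma_1(A)=A^{(0)}=A$. Recall that $A^{(k)}\leq\gamma_{2^k}(A)$.

\section{Frames and $\ZZ$-systems}\label{sec:zsys}

\begin{definition}
Let $\ell\geq1$, and let $\Lambda$ be a group with an epimorphism $\deg\colon\Lambda\to\ell\ZZ$ whose kernel is $H$. A \emph{$\ZZ$-system of period $\ell$} is a group $X$ with an action of $\Lambda$ by automorphisms and with subgroups $(X_n)_{n\in\ZZ}$ such that the following hold.
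\begin{enumerate}[label=(Z\arabic*)]
\item $\lambda X_n=X_{n+\deg\lambda}$ for $\lambda\in\Lambda$ and $n\in\ZZ$.
\item Every $x\in X$ is uniquely a product $\prod_n x_n$, taken in increasing order, of elements $x_n\in X_n$ almost all of which are trivial.
\item $[X_i,X_j]\subseteq X_{i+1}\cdots X_{j-1}$ for $i<j$.
\end{enumerate}
We call the $x_n$ the \emph{components} of $x$.
\end{definition}

For an interval $J=[a,b]$ we put $X_J=X_{a,b}:=X_a\cdots X_b$. By induction on $b-a$, this is a subgroup in which $X_{a+1,b}$ and $X_{a,b-1}$ are normal. Hence the first and the last component are homomorphisms $X_{a,b}\to X_a$ and $X_{a,b}\to X_b$.

\begin{example}\label{ex:gallery}
Consider an RGD-system of any type and a straight element $w\neq1$ with reduced expression $s_1\cdots s_\ell$. Repeating this word periodically gives a two-sided infinite gallery all of whose finite segments are minimal. Let $(\beta_n)_{n\in\ZZ}$ be the roots it crosses, so that $w\beta_n=\beta_{n+\ell}$. For $i<j$ the interval $(\beta_i,\beta_j)$ is contained in $\{\beta_{i+1},\dots,\beta_{j-1}\}$. So the groups $X_n:=U_{\beta_n}$ generate a $\ZZ$-system of period $\ell$, where $\Lambda$ is generated by $H$ and a representative of $w$. We have $U_{w^k}=X_{1,k\ell}$. In the same way, the horocyclic group in type $\tilde A_1$ is a $\ZZ$-system of period $2$.
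\end{example}

\begin{definition}
A \emph{frame} $\F$ consists of two RGD-systems $(L_i,X_i,Y_i)$ of rank one, $i\in\{0,1\}$, together with an identification of their tori with one group $H$. We put $H_i:=H\cap L_i^\dagger$; this is a normal subgroup of $H$. The frame is \emph{reduced} if $H=H_0H_1$ and no non-trivial element of $H$ centralizes both $L_0^\dagger$ and $L_1^\dagger$.
\end{definition}

An RGD-system of type $\tilde A_1$ has a frame, given by $X_i=U_{(+,i)}$, $Y_i=U_{(-,i)}$ and $L_i=H\langle X_i,Y_i\rangle$.

Let $\F$ be any frame. Choose $m_i\in L_i$ interchanging $X_i$ and $Y_i$, and put
\[ N_i:=H\cup Hm_i,\qquad N:=N_0*_HN_1,\qquad \sigma:=m_1m_0,\qquad \Lambda:=H\langle\sigma\rangle. \]
Then $N/H=W$, and $\Lambda$ has index $2$ in $N$. We set $\deg\sigma=2$. Inducing $X_0$ and $X_1$ from $H$ to $\Lambda$ gives groups $X_{i+2k}:=\sigma^kX_i$, which are permuted by $\Lambda$ as in (Z1).

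A \emph{$\ZZ$-system on $\F$} is a $\ZZ$-system of period $2$ with these groups $X_n$ and this action of $\Lambda$ on them. Two of them are regarded as equal if there is an isomorphism between them which is the identity on each $X_n$. Likewise, two RGD-systems with frame $\F$ are regarded as equal if there is an isomorphism which is the identity on $L_0$ and $L_1$.

\begin{proposition}[cf.\ \cite{Ti89}]\label{prop:tits}
Taking the horocyclic group is a bijection from the RGD-systems with frame $\F$ to the $\ZZ$-systems on $\F$. Such an RGD-system is reduced if and only if $\F$ is reduced.
\end{proposition}

\begin{proof}
Let $X$ be a $\ZZ$-system on $\F$. Inducing from $\Lambda$ to $N$ gives two groups $X^+=X$ and $X^-=m_0\cdot X$, on whose disjoint union $N$ acts by isomorphisms. Put $U_{(+,n)}:=X_n$ and $U_{(-,n)}:=m_0\cdot X_{-n}$. Then $N$ permutes the $U_\alpha$ as $W$ permutes $\Phi$. We identify $U_{(-,i)}=m_i\cdot X_i$ with $Y_i$ by $m_i\cdot x\mapsto m_ixm_i^{-1}$.

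Let $A_0\leq X^+$ and $A_1\leq X^-$ be generated by the $U_\alpha$ with $\alpha$ positive. Then $A_i=U_{\alpha_i}\ltimes R_i$, where $R_i$ is generated by those positive root groups in $A_i$ which differ from $U_{\alpha_i}$. Moreover, $m_i\cdot R_i=A_{1-i}$.

\medskip\noindent\emph{Step 1: The group $G$.}
Put $B:=H\ltimes(A_0*A_1)$, $B_i:=HU_{\alpha_i}\leq L_i$ and
\[ P_i:=L_i*_{B_i}(B_i\ltimes R_i). \]
By Bass--Serre theory, the kernel of the retraction $P_i\to L_i$ is the free product of the groups $gR_ig^{-1}$ with $gB_i\in L_i/B_i$. These cosets are represented by $1$ and by the elements $um_i$ with $u\in U_{\alpha_i}$. Hence the preimage of $B_i$ in $P_i$ is $H\ltimes(A_i*m_iR_im_i^{-1})$. We identify this group with $B$ by means of $m_ixm_i^{-1}\mapsto m_i\cdot x$ for $x\in R_i$. Then $B\cap L_i=B_i$, and in $P_i$ we have
\begin{equation}\label{eq:conj}
\nu x\nu^{-1}=\nu\cdot x\qquad\text{for }\nu\in N_i\text{ and }x\in R_i\cup A_{1-i}.
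\end{equation}
Define $G:=P_0*_BP_1$. The inclusions of $N_0$ and $N_1$ give a homomorphism $N\to G$.

\medskip\noindent\emph{Step 2: The root groups.}
Two applications of \eqref{eq:conj} show that $\sigma^{-1}x\sigma=\sigma^{-1}\cdot x$ for $x\in A_0$. So for $x\in X^+$ the element $\iota(x):=\sigma^k(\sigma^{-k}\cdot x)\sigma^{-k}$ is defined and independent of $k$ for large $k$. The map $\iota\colon X^+\to G$ is a $\Lambda$-equivariant monomorphism. We extend it $N$-equivariantly to $X^-$. It is the identity on $A_0$, and by \eqref{eq:conj} also on $A_1$. By equivariance it maps $U_{-\alpha_i}$ identically onto the corresponding root group of $L_i$. We may therefore regard all $U_\alpha$ as subgroups of $G$.

Now (RGD0) and (RGD4) are clear, and (RGD1) follows from (Z3). Axiom (RGD2) holds because the elements $m(u)$ of $L_i$ lie in $N_i\setminus H$. Axiom (RGD3) holds because $U_+=A_0*A_1\leq B$ and $B\cap L_i=B_i$.

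Let $T\geq H$ be the torus of this system. The group $U_{\alpha_i}$ has a single fixed point on $P_i/B=L_i/B_i$. So $U_+$ fixes a single edge of the Bass--Serre tree of $G$, and $T\leq B$. The group $T\cap U_+$ normalizes both factors of the free product $A_0*A_1$ and is thus trivial. Hence $T=H$. So the system has frame $\F$ and horocyclic group $X$.

\medskip\noindent\emph{Step 3: Uniqueness.}
Let $G'$ be any RGD-system with frame $\F$ and horocyclic group $X$. The universal properties of the amalgams give an epimorphism $G\to G'$ which is the identity on $L_0$, on $L_1$ and on all root groups. By the Bruhat decompositions its kernel lies in $B_+\cap B_-=H$. So it is an isomorphism.

\medskip\noindent\emph{Step 4: Reduced systems.}
The same universal properties give a homomorphism $G\to H/H_0H_1$ which kills all root groups and is the quotient map on $H$. Hence $G$ is generated by its root groups if and only if $H=H_0H_1$. In that case $G=\langle L_0^\dagger,L_1^\dagger\rangle$. As the centre of $G$ lies in $H$, the last assertion follows.
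\end{proof}

\section{Nilpotency}\label{sec:nil}

\begin{convention}
In this section $X$ is a $\ZZ$-system of period $\ell$ in which each $X_n$ is nilpotent and of finite length. We put $\rho:=\len X_1+\dots+\len X_\ell$. A subgroup of $X$ is called \emph{invariant} if it is $\Lambda$-invariant. For such a subgroup $Y$ we put $Y_{a,b}:=Y\cap X_{a,b}$.
\end{convention}

For $a<b$ the group $X_{a,b}$ is the product of its normal subgroups $X_{a+1,b}$ and $X_{a,b-1}$. By Fitting's theorem and induction, $X_J$ is nilpotent for every finite interval $J$. Its length, and hence its class, is at most $\rho|J|$.

Let $Y$ be invariant. The images of $Y_{n-d,n}$ in $X_n$ under the last component increase with $d$. We denote their union by $\tp_n(Y)$. By finite length and periodicity, there is a number $d(Y)$ such that this union is reached at $d=d(Y)$ for all $n$. We define the \emph{rank} of $Y$ by
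\[ \rk Y:=\len\tp_1(Y)+\dots+\len\tp_\ell(Y). \]
Thus $\rk X=\rho$, and $\rk Y=0$ only for $Y=1$.

\begin{lemma}\label{lem:rank}
Let $Y$ be an invariant subgroup.
\begin{enumerate}[label=(\alph*)]
\item If $b-a\geq d\geq d(Y)$, then $Y_{a,b}$ is generated by the groups $Y_{n-d,n}$ with $a+d\leq n\leq b$.
\item Let $K$ be an invariant normal subgroup of $Y$ with $\rk K=\rk Y$. Then $Y=Y_{a,b}K$ whenever $b-a$ is sufficiently large.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b>a+d$, the last component of $y\in Y_{a,b}$ can be cancelled by an element of $Y_{b-d,b}$. This proves (a) by induction on $b$.

In (b) we have $\tp_n(K)=\tp_n(Y)$ for all $n$. For $d=d(K)$ we can therefore cancel by elements of $K$, and we obtain $Y_{a,b}\leq Y_{a,a+d}K$. So the images of the groups $Y_{-n,n}$ in $Y/K$ have length at most $\rho(d+1)$. They form an increasing sequence, and hence one of them is $Y/K$. Every sufficiently long interval contains a translate of $[-n,n]$ by a multiple of $\ell$.
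\end{proof}

\begin{lemma}\label{lem:solv}
The group $X$ is solvable.
\end{lemma}

\begin{proof}
We first show that a perfect invariant subgroup $Y$ is trivial. Let $d=d(Y)$. By finite length and periodicity there is an $e$ with $Y_{n-d,n}\leq(Y_{n-d-e,n+e})^{(1)}$ for all $n$. By Lemma \ref{lem:rank}(a) we get $Y_{a,b}\leq(Y_{a-e,b+e})^{(1)}$ whenever $b-a\geq d$. Iterating this gives
\[ Y_{a,b}\leq(Y_{a-ke,b+ke})^{(k)}\leq\gamma_{2^k}(X_{a-ke,b+ke}). \]
The last group is trivial as soon as $2^k>\rho(b-a+2ke+1)$. Hence $Y=1$.

Now let $Y$ be a term of the derived series of $X$ from which on the ranks are constant. By Lemma \ref{lem:rank}(b), each $Y/Y^{(k)}$ is a quotient of some $Y_{a,b}$ and is therefore nilpotent. Fix $F=Y_{a,b}$ with $Y=FY^{(1)}$. A nilpotent group has no proper subgroup which supplements its commutator subgroup. So $Y=FY^{(k)}$ for every $k$. If $F^{(e)}=1$, this yields $Y^{(e)}\leq Y^{(e+1)}$. Thus $Y^{(e)}$ is perfect, and hence trivial.
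\end{proof}

The next statement is the heart of the proof.

\begin{proposition}\label{prop:core}
Let $M$ be an invariant normal subgroup of $X$ with $[M,X]=M$. Then $M=1$.
\end{proposition}

\begin{proof}
Assume that $M\neq1$.

\medskip\noindent\emph{Step 1: Reduction to commuting operators.}
By Lemma \ref{lem:solv}, the module $\bar M:=M/M^{(1)}$ is non-zero, and there is a last term $A$ of the derived series of $X$ with $[\bar M,A]=\bar M$. Put $V:=\bar M/[\bar M,A^{(1)}]$. This is a non-zero module for $X\rtimes\Lambda$. We have $[V,A]=V$, and $A$ acts on $V$ by commuting operators.

For a finite interval $J$ let $V(J)$ be the image of $M\cap X_J$ in $V$. Let $I(J)$ be the additive group of endomorphisms of $V$ spanned by the $x-1$ with $x\in A\cap X_J$. Products of such groups are understood as additive spans. Both $V(J)$ and $I(J)$ are $H$-invariant, and
\begin{equation}\label{eq:bounds}
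I(J)V(J)\subseteq V(J),\qquad \len V(J)\leq\rho|J|,\qquad I(J)^{\rho|J|}V(J)=0.
\end{equation}

\medskip\noindent\emph{Step 2: Long non-zero products.}
Write $J(n,e):=[n-e,n+e]$. Fix $d\geq\max\{1,d(M)\}$ and put $V_n:=V(J(n,d))$. For each $n$, the module $V=[V,A]$ is the increasing union of the groups $I(J(n,e))V(J(n,e))$. By finite length, periodicity and Lemma \ref{lem:rank}(a), there is an $e\geq d$ such that
\[ V_n\subseteq\sum_{|n'-n|\leq e}I(J(n,e))\,V_{n'}\qquad\text{for all }n. \]
Fix $k\geq1$ and put $h:=2^k-1$. Start with an $n_0$ such that $V_{n_0}\neq0$ and apply this inclusion $h$ times. We find $n_1,\dots,n_h$ with $|n_i-n_{i-1}|\leq e$ and
\[ I(J(n_0,e))\cdots I(J(n_{h-1},e))\,V_{n_h}\neq0. \]
Put $n:=n_h$ and $I_t:=I(J(n,2^te))$ for $1\leq t\leq k$. For $\eta\in\NN^k$ write $I^\eta:=I_1^{\eta_1}\cdots I_k^{\eta_k}$. If $1\leq i<2^t$, then $J(n_{h-i},e)\subseteq J(n,2^te)$. Hence
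\begin{equation}\label{eq:nonzero}
I^\xi V_n\neq0\qquad\text{for }\xi:=(1,2,4,\dots,2^{k-1}).
\end{equation}
Put $C:=3e\rho$, which does not depend on $k$. By \eqref{eq:bounds} we have $I_t^{C2^t}V_n=0$ for each $t$. Moreover, all the groups $I^\eta V_n$ lie in $V(J(n,2^ke))$, which has length at most $C2^k$.

\medskip\noindent\emph{Step 3: Counting.}
Order $\NN^k$ by the weight $\sum_t2^{-t}\eta_t$, breaking ties lexicographically. This total order is compatible with addition. Call $\eta$ \emph{essential} if
\[ I^\eta V_n\not\subseteq\sum_{\zeta>\eta}I^\zeta V_n. \]
The groups $\sum_{\zeta\geq\eta}I^\zeta V_n$ with $\eta$ essential form a strict chain of non-zero $H$-invariant subgroups. So there are at most $C2^k$ essential vectors. If $\eta$ is not essential, then neither is $\eta+\eta'$ for any $\eta'\in\NN^k$, as one sees by applying $I^{\eta'}$.

As the $I_t$ commute, $I^\eta V_n\neq0$ implies $\eta_t<C2^t$ for all $t$. So there is a largest $\eta$ with $I^\eta V_n\neq0$, and it is essential. By \eqref{eq:nonzero} its weight is at least $k/2$. Let $j$ be the number of indices $t$ with $\eta_t\geq2^{t-2}$. Then $k/2\leq jC+k/4$, so $j\geq k/(4C)$. Every vector which is coordinatewise at most $\eta$ is essential. Therefore
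\[ C2^k\;\geq\;\prod_{t=1}^k(\eta_t+1)\;\geq\;\prod_{t=1}^j2^{t-2}\;=\;2^{j(j-3)/2}. \]
This is false for large $k$.
\end{proof}

\begin{theorem}\label{thm:nil}
The group $X$ is nilpotent of class at most $\rho$.
\end{theorem}

\begin{proof}
Write $\gamma_k:=\gamma_k(X)$. As $\rk\gamma_1=\rho$, it suffices to show that $\rk\gamma_k=\rk\gamma_{k+1}$ implies $\gamma_k=1$.

So assume that the two ranks are equal. By Lemma \ref{lem:rank}(b) we have $\gamma_k=(\gamma_k)_{a,b}\,\gamma_{k+1}$ for some $a,b$. By finite length, $(\gamma_k)_{a,b}\leq\gamma_k(X_J)$ for some finite interval $J$. We claim that
\begin{equation}\label{eq:lcs}
\gamma_i=\gamma_i(X_J)\,\gamma_{i+1}\qquad\text{for all }i\geq k.
\end{equation}
Consider the graded Lie ring $\bigoplus_i\mathfrak g_i$ with $\mathfrak g_i=\gamma_i/\gamma_{i+1}$. Let $\mathfrak a$ be the image of $X_J$ in $\mathfrak g_1$, and let $\mathfrak a_i$ be the span of the $i$-fold brackets of elements of $\mathfrak a$. Then \eqref{eq:lcs} says that $\mathfrak g_i=\mathfrak a_i$. If this holds for some $i$, the Jacobi identity gives
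\[ \mathfrak g_{i+1}=[\mathfrak a_i,\mathfrak g_1]\subseteq(\ad\mathfrak a)^i\,\mathfrak g_1\subseteq[\mathfrak a,\mathfrak g_i]=\mathfrak a_{i+1}. \]
This proves the claim.

Since $X_J$ is nilpotent, \eqref{eq:lcs} shows that $\gamma_i=\gamma_{i+1}$ for large $i$. Then $\gamma_i=1$ by Proposition \ref{prop:core}. Using \eqref{eq:lcs} once more, we get $\gamma_k\leq X_J$. An invariant subgroup contained in $X_J$ is trivial by (Z1) and (Z2).
\end{proof}

Theorem \ref{thm:D} follows by applying Theorem \ref{thm:nil} to Example \ref{ex:gallery}.

\begin{remark}\label{rem:mclain}
Take the frame with $H=1$ and $L_0=L_1=\AGL_1(\QQ)$. Its root groups are point stabilizers, isomorphic to $\QQ^\times\cong\ZZ/2\times\ZZ^{(\NN)}$. Consider the group of finitary upper unitriangular integer matrices indexed by $\ZZ$. Place the elementary matrix $e_{ij}$ in position $i+j$, and add a central factor $\ZZ/2$ in each position. As $i+j<i+k<j+k$ for $i<j<k$, this is a $\ZZ$-system on the frame. By Proposition \ref{prop:tits} there is a Moufang twin tree with abelian root groups whose horocyclic group is not even solvable.
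\end{remark}

\section{The commutation relations}\label{sec:class}

\begin{convention}
In this section $\F$ is a frame in which $X_0$ and $X_1$ are abelian and irreducible under $H$. We write $E=\bigoplus_nX_n$ additively. It is the only abelian $\ZZ$-system on $\F$. We put $E_{\leq b}:=\bigoplus_{n\leq b}X_n$ and define $E_{\geq a}$ similarly.
\end{convention}

Every $\ZZ$-system on $\F$ has rank $2$. An invariant subgroup has rank $1$ if and only if it is non-trivial and the last non-trivial components of its elements all occur in positions of one parity. So the lines defined in the introduction are the maximal submodules of rank $1$ in $E$.

\begin{lemma}\label{lem:one}
Let $X$ be a $\ZZ$-system on $\F$, and let $Z$ be a central invariant subgroup of rank $1$. Let $[a,b]$ be the shortest interval with $b\in\{0,1\}$ and $Z_{a,b}\neq1$. Put $Z^k:=\sigma^kZ_{a,b}$.
\begin{enumerate}[label=(\alph*)]
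\item The first and the last component are $H$-isomorphisms $Z^0\to X_a$ and $Z^0\to X_b$.
\item $Z$ is the direct sum of the $Z^k$. Suppose that $z=z_k\cdots z_l$ with $z_i\in Z^i$ and $z_k,z_l\neq1$. Then the first and the last non-trivial component of $z$ are in positions $a+2k$ and $b+2l$.
\end{enumerate}
\end{lemma}

\begin{proof}
By periodicity, no interval shorter than $[a,b]$ supports a non-trivial element of $Z$. So the two homomorphisms in (a) are injective. They are surjective by irreducibility.

The statement about positions in (b) follows from (a), and it shows that the sum is direct. Now let $1\neq z\in Z$, and let $J$ be the smallest interval with $z\in X_J$. As $Z$ has rank $1$, the interval $J$ ends in $b+2l$ for some $l$. By minimality it contains $[a+2l,b+2l]$. So we can cancel the last component of $z$ by an element of $Z^l\leq X_J$, and (b) follows by induction on $|J|$.
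\end{proof}

\begin{lemma}\label{lem:central}
Let $X$ be a $\ZZ$-system on $\F$ with centre $C$. If $Y$ is an invariant subgroup with $\rk(Y\cap C)=\rk Y$, then $Y\leq C$.
\end{lemma}

\begin{proof}
Let $y\in Y$ and $x\in X_n$. By Lemma \ref{lem:rank}(b), there is a $k$ such that $y$ is congruent modulo $C$ to an element of $X_{n+1,n+k}$ and also to an element of $X_{n-k,n-1}$. Both groups are normalized by $x$. So $[y,x]$ lies in their intersection, which is trivial.
\end{proof}

\subsection*{The construction}

Let $Z$ be a submodule of rank $1$ in $E$, with $a$, $b$ and $Z^k$ as in Lemma \ref{lem:one}. We identify $Z^0$ with $X_b$ by the last component. The lemma gives decompositions of $H$-modules
\begin{equation}\label{eq:split}
E=(Z+E_{\leq b})\oplus\bigoplus_{r\in\NN}X_{b+1+2r}=(Z+E_{\geq a})\oplus\bigoplus_{s\in\NN}X_{a-1-2s}.
\end{equation}
Let $f_r\colon E\to X_{b+1+2r}$ and $g_s\colon E\to X_{a-1-2s}$ be the corresponding projections. Given a matrix $\mu$ as in Theorem \ref{thm:B}, we define for $u,v\in E$
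\begin{equation}\label{eq:beta}
\beta_0(u,v):=\sum_{r,s}\mu_{rs}(f_ru,g_sv)\in Z^0,\qquad
\beta(u,v):=\sum_{k\in\ZZ}\sigma^k\beta_0(\sigma^{-k}u,\sigma^{-k}v)\in Z.
\end{equation}
For $u\in X_i$ and $v\in X_j$, the $k$-th summand of $\beta(u,v)$ vanishes unless $j<a+2k$ and $b+2k<i$. So the sum is finite, and
\begin{equation}\label{eq:support}
\beta(X_i,X_j)=0\ \text{ if }i\leq j,\qquad \beta(X_i,X_j)\subseteq\bigoplus_{j<n<i}X_n\ \text{ if }i>j.
\end{equation}
The map $\beta$ is biadditive and $\Lambda$-equivariant, and it vanishes on $Z\times E$ and on $E\times Z$. We denote by $X(Z,\mu)$ the set $E$ with the multiplication
\[ u*v:=u+v+\beta(u,v). \]

\begin{lemma}\label{lem:constr}
$X(Z,\mu)$ is a $\ZZ$-system on $\F$ in which $Z$ is central. It is abelian only if $\mu=0$.
\end{lemma}

\begin{proof}
Both $(u*v)*w$ and $u*(v*w)$ equal $u+v+w+\beta(u,v)+\beta(u,w)+\beta(v,w)$. The inverse of $u$ is $-u+\beta(u,u)$. So we have a group on which $\Lambda$ acts by automorphisms. The subgroup $Z$ is central, and $[u,v]=\beta(u,v)-\beta(v,u)$.

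By \eqref{eq:support}, each $X_n$ is a subgroup with its given group law, and a product of elements $x_n\in X_n$ in increasing order equals their sum. This gives (Z2), and \eqref{eq:support} also gives (Z3). Finally, for $u\in X_{b+1+2r}$ and $v\in X_{a-1-2s}$ the $Z^0$-coordinate of $[u,v]$ is $\mu_{rs}(u,v)$.
\end{proof}

\subsection*{The classification}

\begin{theorem}\label{thm:class}
Every non-abelian $\ZZ$-system on $\F$ equals $X(Z,\mu)$ for a unique line $Z$ and a unique matrix $\mu\neq0$. The line $Z$ is its centre.
\end{theorem}

\begin{proof}
Let $X$ be a non-abelian $\ZZ$-system on $\F$ with centre $C$. By Theorem \ref{thm:nil} it has class $2$, so $1\neq[X,X]\leq C$. Lemma \ref{lem:central} with $Y=X$ shows that $\rk C\neq2$. Hence $\rk C=1$. Let $a$, $b$ and $C^k$ be given by Lemma \ref{lem:one}.

\medskip\noindent\emph{Step 1: The group law.}
We use (Z2) to identify the set $X$ with $E$, and we write $*$ for the multiplication of $X$. This identification is $\Lambda$-equivariant. As $X$ has class $2$, the formula
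\[ \beta(u,v):=\prod_{i>j}[u_i,v_j] \]
defines a map $E\times E\to(C,*)$ which is a homomorphism in each variable. Reordering the components in a product gives
\begin{equation}\label{eq:law}
u*v=(u+v)*\beta(u,v).
\end{equation}

\medskip\noindent\emph{Step 2: The centre is a submodule.}
The group $X_{a,b}$ is abelian. Indeed, its commutator subgroup is central and has trivial first and last components, so it is trivial by the minimality of $[a,b]$.

Let $z\in C^0$ and $u\in X_i$. If $i>b$, then $\beta(u,z)=[u,z]=1$. If $i\leq a$, the product defining $\beta(u,z)$ is empty. If $a<i\leq b$, all its factors are commutators in $X_{a,b}$. So $\beta(u,z)=1$ in every case. The same argument shows that $\beta(z,u)=1$.

Let $Z$ be the additive span of the sets $C^k$ in $E$. By equivariance and biadditivity, $\beta$ is trivial on $Z\times E$ and on $E\times Z$. By \eqref{eq:law} we get $u*z=u+z$ for $u\in E$ and $z\in Z$. Since the $C^k$ generate $C$, it follows that $C=Z$ and that the two group laws agree on this set. Thus $Z$ is a submodule of rank $1$ with the same interval $[a,b]$ and with $Z^k=C^k$. Moreover, $\beta\colon E\times E\to Z$ is biadditive and $u*v=u+v+\beta(u,v)$.

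\medskip\noindent\emph{Step 3: The matrix.}
Let $\beta_0$ be the $Z^0$-coordinate of $\beta$. It is $H$-equivariant, and it determines $\beta$ by the second formula in \eqref{eq:beta}. The definition of $\beta$ and (Z3) show that \eqref{eq:support} holds. By Lemma \ref{lem:one}(b), this forces $\beta_0(X_i,X_j)=0$ unless $j<a$ and $b<i$. Hence $\beta_0$ vanishes on $(Z+E_{\leq b})\times E$ and on $E\times(Z+E_{\geq a})$. By \eqref{eq:split} it has the form \eqref{eq:beta} for a matrix $\mu$. So $X=X(Z,\mu)$, and $\mu\neq0$ because $X$ is not abelian.

\medskip\noindent\emph{Step 4: Lines and uniqueness.}
Let $Z'\geq Z$ be a submodule of rank $1$. As $\beta$ takes its values in $Z$, the set $Z'$ is an invariant subgroup of $X$. It has rank $1$ and contains $C$, so $Z'=Z$ by Lemma \ref{lem:central}. Thus $Z$ is a line.

Suppose that also $X=X(Z'',\mu'')$ for a line $Z''$. Then $Z''$ is central, so $Z''\leq Z$ and hence $Z''=Z$. The matrix can be read off from the commutators as in the proof of Lemma \ref{lem:constr}, so $\mu''=\mu$.
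\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The bijection is given by Proposition \ref{prop:tits}, Lemma \ref{lem:constr} and Theorem \ref{thm:class}. An isomorphism of RGD-systems restricts to an isomorphism of their frames. The parameters $(Z,\mu)$ do not depend on the choice of $m_0$ and $m_1$, because $\beta_0$ is $H$-equivariant. So two systems with frame $\F$ are isomorphic if and only if an automorphism of $\F$ carries the parameters of one to those of the other.
\end{proof}

It remains to list the lines. Put $E^0:=\bigoplus_kX_{2k}$ and $E^1:=\bigoplus_kX_{2k+1}$.

\begin{proposition}\label{prop:lines}
\begin{enumerate}[label=(\alph*)]
\item If no $X_n$ with $n$ odd is $H$-isomorphic to $X_0$, then $E^0$ and $E^1$ are the only lines.
\item Otherwise the lines are parametrized by $\PP^1(Q)$, where $Q$ is the skew field of fractions of the ring $R:=\End_\Lambda(E^0)$. This ring is a skew field or a skew Laurent polynomial ring over the skew field $\End_H(X_0)$.
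\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be a submodule of rank $1$. By Lemma \ref{lem:one} it is induced from $Z^0\cong X_b$. In case (a), no even $X_i$ is isomorphic to an odd $X_j$. So $Z^0$ has no components in positions $n\not\equiv b\pmod 2$. Hence $Z$ lies in $E^0$ or in $E^1$, and (a) follows.

In case (b) we have $E^1\cong E^0$ and $Z\cong E^0$. The ring $R=\bigoplus_k\Hom_H(X_0,X_{2k})$ is graded, and its non-zero homogeneous elements are invertible by Schur's lemma. So it has the stated form, and it is a left and right principal ideal domain.

We have $\Hom_\Lambda(E^0,E)\cong R^2$ as right $R$-modules. If $\phi$ is a non-zero element of this module, the first and last non-zero components of $\phi|_{X_0}$ are isomorphisms. So $\phi$ is injective and its image has rank $1$. The image of $\phi$ lies in that of $\phi'$ if and only if $\phi\in\phi'R$. Hence the lines correspond to the maximal cyclic submodules of $R^2$. These are the intersections of $R^2$ with the one-dimensional subspaces of $Q^2$.
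\end{proof}

\section{The locally finite case}\label{sec:frames}

\subsection*{Three kinds of frames}

For a field $K$ we use the upper and lower unitriangular subgroups $x_\pm(K)$ as the root groups of $\SL_2(K)$. We identify the diagonal subgroup with $K^\times$ in such a way that $x\in K^\times$ acts on $x_+(K)$ as multiplication by $x^2$.

\begin{definition}\label{def:frames}
\begin{enumerate}[label=(\roman*)]
\item Let $K_0,K_1$ be finite fields, and let $c_i\colon K_i^\times\to K_{1-i}^\times$ be homomorphisms. Put $\tilde L_i:=\SL_2(K_i)\rtimes K_{1-i}^\times$, where $y\in K_{1-i}^\times$ acts by $x_\pm(t)\mapsto x_\pm(c_{1-i}(y)^{\pm1}t)$. Both groups have torus $K_0^\times\times K_1^\times$. Factoring out the subgroup of the torus which centralizes all four root groups gives a \emph{Cartan frame}.

\item Let $2^k-1\geq7$ be prime. The group $\AGL_1(2^k)$ is an RGD-system of rank one with trivial torus, whose root groups are the stabilizers of $0$ and $1$. Two such groups, possibly for different values of $k$, form a \emph{Mersenne frame} with $H=1$. The other Mersenne frames are given by a finite field $K$ and a homomorphism $c\colon K^\times\to\Gal(\FF_{2^k}/\FF_2)$. One takes $\SL_2(K)$ and $\AGL_1(2^k)\rtimes_cK^\times$, in either order, and factors out $\{\pm1\}\cap\ker c$.

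\item The sharply $3$-transitive group $M_{10}$ contains $\PSL_2(9)$ with index $2$, and its two-point stabilizer is $Q_8$. The \emph{quaternion frame} consists of two copies of $M_{10}$. Their tori are identified in such a way that $H_0$ and $H_1$ are different cyclic subgroups of order $4$.
\end{enumerate}
\end{definition}

All these frames are reduced. The quaternion frame is unique up to isomorphism. Indeed, the two-point stabilizer in $\mathrm{P\Gamma L}_2(9)$ is semidihedral of order $16$. It induces on $Q_8$ the full stabilizer of $H_i$ in $\Aut(Q_8)\cong\Sym(4)$, and $\Aut(Q_8)$ is $2$-transitive on the three cyclic subgroups of order $4$.

\begin{lemma}\label{lem:rankone}
Let $(L,X,Y)$ be a finite RGD-system of rank one with torus $H$, and suppose that $X$ is elementary abelian. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $L^\dagger$ is a central quotient of $\SL_2(K)$ for a finite field $K$, with $X=x_+(K)$ and $Y=x_-(K)$. Each $h\in H$ acts by $x_\pm(t)\mapsto x_\pm(a^{\pm1}t^\theta)$ for some $a\in K^\times$ and $\theta\in\Aut(K)$.
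\item $L^\dagger=\AGL_1(2^k)$, where $2^k-1\geq7$ is prime. The torus acts on it by field automorphisms.
\end{enumerate}
In both cases $X$ is irreducible under $H$.
\end{lemma}

\begin{proof}
By \cite{HKS72, Sh72}, the group induced by $L^\dagger$ on $\Omega$ is sharply $2$-transitive, or it is one of $\PSL_2(q)$, $\mathrm{PSU}_3(q)$, $\mathrm{Sz}(q)$ and $\mathrm{Ree}(q)$ with its natural root groups. The root groups of the last three families are not elementary abelian. In the sharply $2$-transitive case $X$ is a Frobenius complement, so it has prime order $p$, and $p+1$ is a prime power. The cases $p=2$ and $p=3$ give $\PSL_2(2)$ and $\PSL_2(3)$. In the remaining cases $p=2^k-1\geq7$ and the induced group is $\AGL_1(2^k)$.

Suppose that the induced group is $\PSL_2(K)$. The root groups map isomorphically onto their images, and the conjugates of $X$ correspond to the points of $\Omega$. So the following relations lift to $L^\dagger$: the maps $x_\pm$ are additive, and
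\[ w_\pm(t)\,x_\pm(u)\,w_\pm(t)^{-1}=x_\mp(-t^{-2}u),\qquad\text{where }w_\pm(t):=x_\pm(t)x_\mp(-t^{-1})x_\pm(t). \]
For finite $K$ they define $\SL_2(K)$, by \cite[\S6, Theorem 9]{St68}. The normalizer of $\PSL_2(K)$ in $\Sym(\Omega)$ is $\mathrm{P\Gamma L}_2(K)$, which gives (a). The squares generate $K$ as a ring, so $X$ is irreducible.

Suppose now that the induced group is $\AGL_1(2^k)$ with $k\geq3$. Let $C$ be the kernel of the action of $L^\dagger$ on $\Omega$, and let $O$ be the preimage of the translation group $V$. Commutation defines an $X$-invariant biadditive map $V\times V\to C$. The weights of $X$ on $V\otimes V$ are the numbers $2^i+2^j$ with $0\leq i,j<k$, and none of them is divisible by $2^k-1$. So this map is trivial and $O$ is abelian.

If $x$ generates $X$, then $o\mapsto[o,x]$ is an endomorphism of $O$ with kernel $C$, and its image $O_1$ is a complement to $C$. The group $O_1X$ is normal in $L^\dagger=OX$. So it contains $Y$ and equals $L^\dagger$. Hence $C=1$. The normalizer of $\AGL_1(2^k)$ in $\Sym(\Omega)$ is $\mathrm{A\Gamma L}_1(2^k)$, which gives (b).
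\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:tits}, applied to $E$, every frame in Definition \ref{def:frames} is the frame of a Moufang twin tree. Conversely, let $\F$ be a reduced frame with finite elementary abelian root groups. Then $H$ is finite, since it acts faithfully on the union of the four root groups. So Lemma \ref{lem:rankone} applies to $L_0$ and $L_1$, and Theorem \ref{thm:B} applies to $\F$.

If $L_i$ is as in case (b) of the lemma, then $H_i=1$ and $H=H_{1-i}$. This group is trivial or a quotient of $K^\times$, and it acts on $L_i^\dagger$ by field automorphisms. Thus $\F$ is a Mersenne frame.

So assume that both $L_i$ are as in case (a), with fields $K_i$. The diagonal matrices give an epimorphism $h_i\colon K_i^\times\to H_i$ whose kernel lies in $\{\pm1\}$. Let $\theta_i\colon H\to\Aut(K_i)$ be the homomorphism provided by the lemma. It is trivial on $H_i$, and
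\begin{equation}\label{eq:theta}
h\,h_i(x)\,h^{-1}=h_i(x^{\theta_i(h)})\qquad\text{for }h\in H\text{ and }x\in K_i^\times.
\end{equation}
Let $e_i$ be the order of $\theta_i(H)=\theta_i(H_{1-i})$, and let $r_i$ be the order of its fixed field.

Suppose that $e_0=e_1=1$. Then $H_0$ and $H_1$ commute, and $h_i(x)$ acts on $X_{1-i}$ by a scalar $c_i(x)$. We obtain epimorphisms $\tilde L_i\to L_i$. Their kernels lie in the torus $K_0^\times\times K_1^\times$. As $\F$ is reduced, they consist of the elements of this torus which centralize all four root groups. So $\F$ is a Cartan frame.

Now suppose that $e_i\geq2$ for some $i$. Choose $g\in H_{1-i}$ such that $\theta_i(g)$ is the map $x\mapsto x^{r_i}$. By \eqref{eq:theta},
\[ g\,h_i(x)\,g^{-1}h_i(x)^{-1}=h_i(x^{r_i-1}). \]
By \eqref{eq:theta} for the index $1-i$, the left hand side depends only on $\theta_{1-i}(h_i(x))$. So it takes at most $e_{1-i}$ values. Counting the values of the right hand side gives
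\[ e_{1-i}\;\geq\;\frac{1+r_i+\dots+r_i^{e_i-1}}{|\ker h_i|}\;\geq\;e_i. \]
For the second inequality, note that $h_i$ is injective if $r_i$ is even. Equality holds there only if $r_i=3$, $e_i=2$ and $|\ker h_i|=2$. In particular $e_{1-i}\geq2$, so the same inequalities hold with $i$ and $1-i$ interchanged. Hence equality holds throughout.

Therefore $K_0=K_1=\FF_9$, both $L_i^\dagger$ are $\PSL_2(9)$, and both $H_i$ are cyclic of order $4$. By \eqref{eq:theta}, a generator of each $H_i$ inverts the other. Their commutator is then an involution in $H_0\cap H_1$, and so $H=Q_8$. This involution acts as $-1$ on $X_i$. So $L_i$ is a subgroup of $\mathrm{P\Gamma L}_2(9)$ which contains $\PSL_2(9)$ and has two-point stabilizer $Q_8$. This is $M_{10}$, and $\F$ is the quaternion frame.

In the quaternion frame the central involution of $H$ is fixed by $\sigma$, so it acts as $-1$ on every $X_n$. An equivariant biadditive map thus satisfies $\mu_{rs}(u,v)=\mu_{rs}(-u,-v)=-\mu_{rs}(u,v)$, and it vanishes because the root groups have exponent $3$. By Theorem \ref{thm:B} this frame belongs to a single twin tree.
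\end{proof}

\subsection*{The parameters}

We make Theorem \ref{thm:B} explicit for a Cartan frame. Identify $X_n$ with $K_n$ by means of the powers of $\sigma$. Then $H$ acts on $X_n$ through a character $\chi_n$, and $\chi_{n+2}(h)=\chi_n(\sigma^{-1}h\sigma)$. The characters $\chi_0$ and $\chi_1$ are those of \eqref{eq:chi}.

Conjugation by $m_i$ induces on $H$ the involution $h\mapsto h\,h_i(\chi_i(h))^{-1}$. It inverts $\chi_i$, and it replaces $\chi_{1-i}$ by $\chi_{1-i}\cdot(c_i\circ\chi_i)^{-1}$. Hence
\[ \chi_{-1}=\chi_1^{-1}\cdot(c_0\circ\chi_0),\qquad \chi_2=\chi_0^{-1}\cdot(c_1\circ\chi_1). \]
Conjugating by powers of $\sigma$ gives the recursion in \eqref{eq:chi} for all $n$.

The $H$-isomorphisms $X_i\to X_j$, which govern the lines, are the maps $t\mapsto at^\theta$, where $a\in K_j^\times$ and $\theta$ is a field isomorphism with $\chi_j=\theta\circ\chi_i$. If both fields have characteristic $p$, the $H$-equivariant biadditive maps $X_i\times X_j\to X_k$ are the $K_k$-valued maps of the form
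\begin{equation}\label{eq:maps}
(u,v)\mapsto\sum_{e,f}a_{ef}\,u^{p^e}v^{p^f},\qquad\text{where }a_{ef}\in\overline{\FF}_p\text{ vanishes unless }\chi_k=\chi_i^{p^e}\chi_j^{p^f}.
\end{equation}
Extending scalars to $\overline{\FF}_p$ shows that a non-zero map exists if and only if one of these identities between characters holds.

Finally, an isomorphism between two Cartan frames is semilinear on $X_0$ and on $X_1$. So the isomorphisms are given by the pairs of maps $t\mapsto a_it^{\theta_i}$ with $c_i'\circ\theta_i=\theta_{1-i}\circ c_i$ for $i\in\{0,1\}$.

\begin{proof}[Proof of Corollary \ref{cor:E}]
Let $\F$ be one of the frames in Theorem \ref{thm:C}. We consider the following condition: there is a non-zero $H$-equivariant biadditive map $X_i\times X_j\to X_k$ for some $i\equiv j\not\equiv k\pmod2$.

Suppose that it holds. After a shift we may assume that $k\in\{0,1\}$. Take the line $Z=E^k$, for which $a=b=k$. Some positive power of $\sigma$ centralizes the finite group $H$, so the isomorphism type of the $H$-module $X_n$ is periodic in $n$. Hence infinitely many entries of $\mu$ can be chosen non-zero. As there are only countably many lines and $\Aut(\F)$ is finite, we get exactly $2^{\aleph_0}$ isomorphism classes.

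Conversely, suppose that $\F$ belongs to more than one twin tree. Then some $\mu_{rs}$ is a non-zero map $X_i\times X_j\to X_b$ with $i\not\equiv b$ and $j\not\equiv a$. If $a\equiv b$, the condition holds. Otherwise $j\equiv b$. As $X_a\cong X_b$ by Lemma \ref{lem:one}, we have $X_j\cong X_{j+a-b}$, and the condition holds again.

For a Cartan frame, the condition forces the two characteristics to be equal, and \eqref{eq:maps} translates it into the stated one.
\end{proof}

\begin{example}\label{ex:affine}
The twin tree of $\SL_2(\FF_q[t,t^{-1}])$ has the Cartan frame with $K_i=\FF_q$ and $c_i(x)=x^2$. All $\chi_n$ are equal, and they have order $(q-1)/\gcd(2,q-1)$. So we need $p^e+p^f\equiv1$ modulo this number, and we may assume that $p^e,p^f<q$. For even $q$ we can take $p^e=p^f=q/2$. For odd $q$ we have $0<p^e+p^f-1<q-1$, so the congruence means that $2(p^e+p^f)=q+1$. Reducing modulo $p$ shows that this happens only for $q=3$.
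\end{example}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:C} there is a single frame with root groups of order $2$. It has $H=1$ and $L_0=L_1=\Sym(3)$, and it has no non-trivial automorphism. Its abelian $\ZZ$-system belongs to $\SL_2(\FF_2[t,t^{-1}])$. In Proposition \ref{prop:lines} we have $R=\FF_2[t,t^{-1}]$ with $t=\sigma$, so the lines are the points of $\PP^1(\FF_2(t))$. Each $\mu_{rs}$ is a bilinear map $\FF_2\times\FF_2\to\FF_2$, that is, an element of $\FF_2$. Now apply Theorem \ref{thm:B}.
\end{proof}

\begin{example}\label{ex:trivalent}
We write out the relations in Theorem \ref{thm:A}. Let $u_n$ be the generator of $X_n$, so that $tu_n=u_{n+2}$ in $E$. The point with coprime homogeneous coordinates $P,P'\in\FF_2[t,t^{-1}]$ gives the line spanned by the translates of $z=Pu_0+P'u_1$. We scale $z$ so that it ends in position $b\in\{0,1\}$, and we regard $f_r$ and $g_s$ as linear forms. Then for $i>j$ we have
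\[ [u_i,u_j]=\sum_{k\in\ZZ}\Bigl(\sum_{r,s\in\NN}\mu_{rs}\,f_r(u_{i-2k})\,g_s(u_{j-2k})\Bigr)\,t^kz. \]
The right hand side is computed in $E$ and then read as a product in increasing order.

For $z=u_0$ the even generators are central, and $u_0$ occurs in $[u_{1+2r},u_{-1-2s}]$ precisely when $\mu_{rs}=1$. This is the shape of Tits' examples. For $z=u_0+u_1$, with $\mu_{00}$ as the only non-zero entry, the non-trivial relations are the translates of
\[ [u_i,u_j]=u_0u_1\qquad\text{for }i\in\{2,3\}\text{ and }j\in\{-2,-1\}. \]
\end{example}

\end{document}
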